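# A short proof of Bazaikin's theorem on 13-dimensional positively curved manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main results

This paper gives a short proof of Bazaikin's theorem, which provides infinitely many simply connected closed 13-manifolds of positive sectional curvature.

The earlier proofs known to us are the following.

1) Bazaikin ([Ba]) excluded flat planes by a case analysis that uses a root-space estimate and a lemma on extrema over adjoint orbits. He obtained the cohomology from a spectral sequence with fibre $U(5)$, a ring of Weyl group invariants and a $6\times 6$ determinant.

2) Ziller ([Z]; see also [EKS], [DE]) enlarged the family and shortened the curvature argument. In the form given by Kerin ([K, §3]), it starts from Eschenburg's description of the flat planes of the deformed metric on $SU(5)$. It then uses that the symmetric pairs $(SU(5),U(4))$ and $(SU(4),Sp(2))$ have rank one, and splits into two cases, each with its own normal form.

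3) Florit and Ziller ([FZ, §2]) shortened the computation of the cohomology, again for the larger family. They use the spectral sequences of $S^5\to SU(6)/Sp(3)\to S^9$ and of a fibration over $BS^1$. The essential differential is found by two successive comparisons with further spectral sequences over classifying spaces, the last of which was computed by Eschenburg ([E1]).

We prove the theorem in its original form, with the original metric.

**Main Theorem** ([Ba]). *Let $G=U(5)$, and let $K=U(4)\times U(1)$ be its block diagonal subgroup. Fix a bi-invariant metric on $G\times K$. Let $M^{25}$ be $G$ with the metric for which $G\times K\to G$, $(g,k)\mapsto gk^{-1}$, is a Riemannian submersion.*

*Let $\bar p=(p_1,\dots,p_5)$ be integers such that, for every ordering $(i_1,\dots,i_5)$ of $1,\dots,5$,*

*a) $p_{i_1}+p_{i_2}-p_{i_3}-p_{i_4}$ and $p_{i_5}$ are relatively prime;*

*b) $p_{i_1}+p_{i_2}+p_{i_3}>p_{i_4}+p_{i_5}$;*

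*c) $p_{i_1}+p_{i_2}+p_{i_3}+p_{i_4}>3p_{i_5}$;*

*d) $3(p_{i_1}+p_{i_2})>p_{i_3}+p_{i_4}+p_{i_5}$.*

*Let $M_{\bar p}$ be the Riemannian quotient of $M^{25}$ by the following action of $S^1\times(Sp(2)\times S^1)$:*
$$
(z,(C,\zeta)):\ g\longmapsto \operatorname{diag}(z^{p_1},\dots,z^{p_5})\;g\begin{pmatrix}\bar\zeta C^*&0\\0&1\end{pmatrix}.
$$
*Then*

*1) $M_{\bar p}$ is a simply connected closed manifold of dimension 13;*

*2) the sectional curvature of $M_{\bar p}$ is positive;*

*3) $H^i(M_{\bar p};\mathbb Z)$ is $\mathbb Z$ for $i=0,2,4,9,11,13$ and is zero for $i=1,3,5,7,10,12$. For $i=6,8$ it is finite of order $|r|$, where*
$$r=\sigma_1^3-4\sigma_1\sigma_2+8\sigma_3$$
*and $\sigma_k$ is the $k$-th elementary symmetric function of $p_1,\dots,p_5$.*

**Remarks.** The proof works for every bi-invariant metric on $G\times K$. It does not use c) or d), which agrees with Ziller's criterion for positive curvature (see [FZ, §1]). It also shows that $H^6$ and $H^8$ are cyclic, as in [FZ].

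For $\bar p=(1,q,q,q,q)$ with $q\ge1$ one gets $r=8q^2-4q+1$. So infinitely many homotopy types occur, as observed in [Ba].

The main simplification is in the topology. By Poincaré duality only the homology in degrees at most 6 is needed, and this does not change on passing to an $S^7$-bundle over $M_{\bar p}$. One such bundle is a circle quotient of the Stiefel manifold of 3-frames in $\mathbb C^5$ (Lemma 5). The Gysin sequence then gives all the groups, and $r$ appears as the top Chern class of an explicit bundle of rank 3. No spectral sequence, invariant theory or general theorem on biquotients is required. We have not seen this reduction elsewhere. Adding the vectors of a frame one at a time is the classical way of defining Chern classes ([MS, §14]), and other circle quotients of Stiefel manifolds were studied in [AGMP] and [BS].

The curvature proof is a streamlined version of those in [Ba] and [K], and rests, like them, on the method of Cheeger ([C]) and Eschenburg ([E2]). We work directly in $G\times K$ and eliminate a $4\times4$ block first, where those proofs first eliminate an off-diagonal block. What remains is one matrix computation, with no separate cases and no symmetric spaces.

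Chapter 2 constructs $M_{\bar p}$. Statement 2 is proved in Chapter 3 (Theorem 1), and statements 1 and 3 in Chapter 4 (Theorems 2 and 3). No result of the papers above is assumed. Apart from textbook facts we quote only the curvature inequality (1) and the Gysin sequence (6).

## 2. Construction of the spaces $M_{\bar p}$

### 2.1. Riemannian submersions

If a compact Lie group acts freely by isometries, the orbit space is a manifold with a unique metric for which the projection is a Riemannian submersion. A composition of Riemannian submersions is again one.

Let $U$ be a compact group of unitary matrices with a bi-invariant metric, and let $\pi:U\to M$ be a Riemannian submersion. We identify each tangent space of $U$ with the Lie algebra by left translation. O'Neill's formula ([ON]) and the formula for the curvature of a bi-invariant metric ([M, §21]) give
$$
\sec(d\pi(\xi),d\pi(\eta))\ \ge\ \tfrac14\,|[\xi,\eta]|^2 \tag{1}
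$$
for orthonormal horizontal vectors $\xi,\eta$. Put $\langle\xi,\eta\rangle_0=\operatorname{Re}\operatorname{tr}(\xi\eta^*)$.

**Lemma 1.** *If some plane at $\pi(u)$ has nonpositive curvature, then there are two linearly independent commuting vectors that are $\langle\ ,\ \rangle_0$-orthogonal to $\ker d_u\pi$.*

**Proof of Lemma 1.** By (1), the horizontal lift of the plane has a commuting basis $\xi,\eta$. Write the metric of $U$ as $\langle\Phi\,\cdot,\cdot\rangle_0$. Both inner products are invariant, so the invertible operator $\Phi$ commutes with the adjoint representation. Hence $[\Phi\xi,\Phi\eta]=\Phi^2[\xi,\eta]=0$, and $\Phi\xi,\Phi\eta$ are the required vectors. ∎

### 2.2. The free action on $U(5)$

Define an antilinear isometry $J$ of $\mathbb C^4$, with $J^2=-1$, by
$$J(v_1,v_2,v_3,v_4)=(-\bar v_2,\bar v_1,-\bar v_4,\bar v_3).$$
It makes $\mathbb C^4$ a quaternionic vector space, and $Sp(2)$ is the group of unitary matrices commuting with $J$. This group is transitive on the unit sphere $S^7$, and each of its elements has eigenvalues of the form $\alpha,\bar\alpha,\beta,\bar\beta$.

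We regard $U(4)$ as the upper left block of $G$ and put
$$
H=\{\zeta C:\ \zeta\in S^1,\ C\in Sp(2)\}\subset U(4),\qquad D(z)=\operatorname{diag}(z^{p_1},\dots,z^{p_5}).
$$
The Lie algebra $\mathfrak h=\mathfrak{sp}(2)\oplus i\mathbb R I_4$ has dimension 11. The space $M_{\bar p}$ is the quotient of $G$ by the action
$$
(z,h)\cdot g=D(z)\,g\,h^{-1} \tag{2}
$$
of $S^1\times H$.

Left translation by $(a,k)$ in $G\times K$ descends to the isometry $g\mapsto agk^{-1}$ of $M^{25}$. Thus (2) is isometric. For the same reason, conjugating $Sp(2)$ in $U(4)$ does not change the isometry type of the quotient, so our choice of coordinates for $J$ is immaterial.

The next lemma and its proof are Bazaikin's.

**Lemma 2.** *Under condition a), the action (2) is free.*

**Proof of Lemma 2.** If $(z,h)$ fixes $g$, then $D(z)=ghg^{-1}$. The eigenvalues of $h\in G$ are $\zeta\alpha,\zeta\bar\alpha,\zeta\beta,\zeta\bar\beta,1$. So for some ordering of the indices
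$$z^{p_{i_1}+p_{i_2}}=\zeta^2=z^{p_{i_3}+p_{i_4}},\qquad z^{p_{i_5}}=1.$$
Condition a) gives $z=1$, and then $h=1$. ∎

Consequently $M_{\bar p}$ is a closed connected manifold of dimension $25-12=13$, and the composite
$$\pi:G\times K\to M^{25}\to M_{\bar p}$$
is a Riemannian submersion.

## 3. Curvature of the spaces $M_{\bar p}$

In this chapter orthogonality of matrices refers to $\langle\ ,\ \rangle_0$. Let $\mathcal A$ be the real vector space of Hermitian $4\times4$ matrices $A$ with $iA\perp\mathfrak h$.

**Lemma 3.** *Every $A\in\mathcal A$ has eigenvalues $a,a,-a,-a$ for some real $a$. In particular, a singular element of $\mathcal A$ is zero.*

**Proof of Lemma 3.** The map $Z\mapsto JZJ^{-1}$ is an orthogonal involution of $\mathfrak u(4)$ with fixed space $\mathfrak{sp}(2)$. It therefore sends $iA$ to $-iA$. Since $J$ is antilinear, this means $JA=AJ$. So the eigenspaces of $A$ are quaternionic subspaces and have even complex dimension. Finally, $\operatorname{tr}A=0$ because $iA\perp iI_4$. ∎

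**Theorem 1.** *Under conditions a) and b), the sectional curvature of $M_{\bar p}$ is positive.*

**Proof of Theorem 1.** Every point of $M_{\bar p}$ has the form $\pi(g,1)$. Put
$$Q=g^{-1}\operatorname{diag}(p_1,\dots,p_5)\,g.$$
Adding the inequalities b) for $(i_1,i_2,i_3,i_4,i_5)$ and $(i_1,i_4,i_5,i_2,i_3)$ gives $p_{i_1}>0$. Hence $Q$ is positive definite.

The fibre of $\pi$ through $(g,1)$ contains the points $(gk,k)$, $(g,h)$ and $(D(z)g,1)$ for all $k\in K$, $h\in H$, $z\in S^1$. So the kernel of $d\pi$ at $(g,1)$ contains
$$(Z,Z)\ \ \text{for } Z\in\mathfrak u(4)\oplus\mathfrak u(1),\qquad (0,Z)\ \ \text{for } Z\in\mathfrak h,\qquad (iQ,0).$$
A vector orthogonal to all of these has the form $(iX,-i\operatorname{diag}(A,s))$, where
$$
X=\begin{pmatrix}A&x\\x^*&s\end{pmatrix},\qquad A\in\mathcal A,\quad x\in\mathbb C^4,\quad s\in\mathbb R,\qquad \operatorname{tr}(QX)=0. \tag{3}
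$$

Suppose that some plane at $\pi(g,1)$ has nonpositive curvature. By Lemma 1 there are linearly independent matrices
$$
X=\begin{pmatrix}A&x\\x^*&s\end{pmatrix},\qquad Y=\begin{pmatrix}B&y\\y^*&t\end{pmatrix}
$$
of the form (3) with $XY=YX$ and $AB=BA$. Every other basis of their real span has the same properties.

The commuting Hermitian matrices $A$ and $B$ have a common eigenvector. Some nontrivial real combination of them annihilates it, and this combination is zero by Lemma 3. So we may assume that $B=0$. Then $y\ne0$, since otherwise $0=\operatorname{tr}(QY)=tQ_{55}$ would force $Y=0$.

The two upper blocks of the equation $XY=YX$ now read
$$
xy^*=yx^*,\qquad Ay+tx=sy. \tag{4}
$$
Applying the first equation to $y$ gives $x=\lambda y$, and substituting this back shows that $\lambda$ is real. After replacing $X$ by $X-\lambda Y$ we have $x=0$, and (4) says that $s$ is an eigenvalue of $A$.

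By Lemma 3, the nonzero matrix $X=\operatorname{diag}(A,s)$ has eigenvalues $s,s,s,-s,-s$. Rescale it so that $s=1$. Then $gXg^{-1}=I_5-2\Pi$, where $\Pi$ is an orthogonal projection of rank 2.

The diagonal entries of $\Pi$ lie in $[0,1]$ and add up to 2. Hence $\sum_k p_k\Pi_{kk}\le p_{i_4}+p_{i_5}$, where $p_{i_4},p_{i_5}$ are the two largest entries of $\bar p$. By b),
$$
\operatorname{tr}(QX)=\sigma_1-2\sum_k p_k\Pi_{kk}\ \ge\ p_{i_1}+p_{i_2}+p_{i_3}-p_{i_4}-p_{i_5}>0 .
$$
This contradicts (3). ∎

## 4. Topology of the spaces $M_{\bar p}$

In this chapter we assume only condition a). Homology and cohomology have integer coefficients.

**Lemma 4.** *The number $\sigma_1$ is odd. Hence $r$ is odd, and in particular $r\neq0$.*

**Proof of Lemma 4.** If $\sigma_1$ were even, one of the five numbers, say $p_5$, would be even. Then $p_1+p_2-p_3-p_4\equiv\sigma_1-p_5\equiv0\pmod 2$, contrary to a). ∎

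Let $V_k$ be the manifold of orthonormal $k$-frames in $\mathbb C^5$, with $V_0$ a point. Let $w\in S^1$ act on $V_3$ by
$$
w\cdot(v_1,v_2,v_3)=\bigl(D(w^2)v_1,\ D(w^2)v_2,\ w^{-\sigma_1}D(w^2)v_3\bigr). \tag{5}
$$

**Lemma 5.** *The action (5) is free, and $N=V_3/S^1$ is a fibre bundle over $M_{\bar p}$ with fibre $S^7$.*

**Proof of Lemma 5.** The group $H$ is transitive on $S^7\subset\mathbb C^4$. Let $H'$ be the stabilizer of the basis vector $e_4$. By Lemma 2,
$$G/(S^1\times H')\longrightarrow G/(S^1\times H)=M_{\bar p}$$
is a bundle with fibre $H/H'=S^7$. We identify its total space with $N$.

If $\zeta Ce_4=e_4$, then $Ce_4=\bar\zeta e_4$, and $Ce_3=\zeta e_3$ because $e_3=-Je_4$. So $C=\operatorname{diag}(C',\zeta,\bar\zeta)$ with $C'\in Sp(1)=SU(2)$, and all such $C'$ and $\zeta$ occur. Putting $b=\zeta C'$, we get
$$H'=\{\operatorname{diag}(b,\det b,1,1):\ b\in U(2)\}\subset G.$$

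Under (2), the element $(z,b)$ of $S^1\times H'$ multiplies $\det g$ by $z^{\sigma_1}(\det b)^{-2}$. This factor takes all values in $S^1$, so every orbit meets $SU(5)$, and
$$G/(S^1\times H')=SU(5)/\Gamma,\qquad \Gamma=\{(z,b):\ z^{\sigma_1}=(\det b)^2\}.$$
Since $\sigma_1$ is odd, the equation defining $\Gamma$ holds exactly when
$$z=w^2,\qquad \det b=w^{\sigma_1}$$
for some $w\in S^1$. This $w$ is unique, namely $w=z^{(1-\sigma_1)/2}\det b$. Thus $(z,b)\mapsto w$ is a homomorphism of $\Gamma$ onto $S^1$ with kernel $\{1\}\times SU(2)$.

Divide by this kernel first. The map $g\mapsto(ge_5,ge_4,ge_3)$ identifies $SU(5)/SU(2)$ with $V_3$, and by (2) the remaining circle acts according to (5). It acts freely because $\Gamma$ does. ∎

**Theorem 2.** *The manifold $M_{\bar p}$ is simply connected.*

**Proof of Theorem 2.** The space $V_3=SU(5)/SU(2)$ is simply connected. The bundles $V_3\to N\to M_{\bar p}$ have connected fibres, so they are surjective on fundamental groups. ∎

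An oriented bundle $E\to B$ with fibre $S^n$ and Euler class $e$ has the exact Gysin sequence ([S, Ch. 5, §7])
$$
\cdots\to H_{k-n}(B)\to H_k(E)\to H_k(B)\xrightarrow{\ \cap e\ }H_{k-n-1}(B)\to H_{k-1}(E)\to\cdots. \tag{6}
$$
In particular, $H_k(E)\to H_k(B)$ is an isomorphism for $k<n$. A sphere bundle over a simply connected base is orientable. The unit sphere bundle of a complex vector bundle is oriented, and its Euler class is the top Chern class ([MS, §14]).

**Theorem 3.** *The cohomology groups of $M_{\bar p}$ are*
$$
H^i(M_{\bar p})=\begin{cases}\mathbb Z,& i=0,2,4,9,11,13,\\ \mathbb Z/r\mathbb Z,& i=6,8,\\ 0,&\text{otherwise.}\end{cases}
$$

**Proof of Theorem 3.** Let the circle act on $V_1$ and $V_2$ by the first components of (5), and on an auxiliary sphere $S^9\subset\mathbb C^5$ by scalar multiplication. Put
$$W_k=(S^9\times V_k)/S^1,\qquad k=0,1,2,3.$$
Forgetting the last vector of a frame gives sphere bundles $W_{k+1}\to W_k$. Since (5) is free, forgetting the point of the auxiliary sphere gives an $S^9$-bundle $W_3\to N$. Together with Lemma 5 we obtain a chain of sphere bundles, in which each arrow is marked with its fibre:
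$$
\mathbb{CP}^4=W_0\xleftarrow{\ S^9\ }W_1\xleftarrow{\ S^7\ }W_2\xleftarrow{\ S^5\ }W_3\xrightarrow{\ S^9\ }N\xrightarrow{\ S^7\ }M_{\bar p}.
$$
All these spaces are simply connected, because $\mathbb{CP}^4$ and the fibres are. By (6),
$$
H_k(W_2)\cong H_k(\mathbb{CP}^4),\qquad H_k(W_3)\cong H_k(M_{\bar p})\qquad\text{for }k\le6. \tag{7}
$$
So it remains to find the Euler class of $W_3\to W_2$.

Let $L=(S^9\times\mathbb C)/S^1$ be the line bundle over $\mathbb{CP}^4$ defined by scalar multiplication on both factors. The class $\omega=c_1(L)$ generates the ring $H^*(\mathbb{CP}^4)$. We use the same letters for the pull-backs to $W_2$.

The representation $w\mapsto D(w^2)$ on $\mathbb C^5$ defines the bundle $L^{2p_1}\oplus\dots\oplus L^{2p_5}$ over $W_2$. By (5), the vectors $v_1,v_2$ are orthonormal sections of it. Their orthogonal complement $F$ therefore has rank 3 and total Chern class
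$$c(F)=\prod_{i=1}^5(1+2p_i\omega),\qquad\text{so that}\quad c_k(F)=2^k\sigma_k\,\omega^k .$$
Because of the factor $w^{-\sigma_1}$ in (5), the space $W_3$ is the unit sphere bundle of $F\otimes L^{-\sigma_1}$. Its Euler class is
$$
\begin{aligned}
c_3(F\otimes L^{-\sigma_1})&=c_3(F)-c_2(F)\,\sigma_1\omega+c_1(F)\,\sigma_1^2\omega^2-\sigma_1^3\omega^3\\
&=(8\sigma_3-4\sigma_1\sigma_2+2\sigma_1^3-\sigma_1^3)\,\omega^3\ =\ r\,\omega^3 .
\end{aligned}
$$

Apply (6) to $W_3\to W_2$. It gives $H_k(W_3)\cong H_k(W_2)$ for $k\le4$. By (7), $H_1(W_2)=H_5(W_2)=0$, and $\omega^3$ takes the value 1 on a generator of $H_6(W_2)\cong\mathbb Z$. So (6) also gives the exact sequence
$$
0\to H_6(W_3)\to\mathbb Z\xrightarrow{\ r\ }\mathbb Z\to H_5(W_3)\to0 .
$$
Since $r\ne0$ by Lemma 4, we conclude from (7) that the groups $H_0,\dots,H_6$ of $M_{\bar p}$ are
$$\mathbb Z,\quad 0,\quad \mathbb Z,\quad 0,\quad \mathbb Z,\quad \mathbb Z/r\mathbb Z,\quad 0 .$$
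The closed 13-manifold $M_{\bar p}$ is simply connected, hence orientable. By Poincaré duality, the same list gives $H^{13},H^{12},\dots,H^7$. By the universal coefficient theorem, $H^0,\dots,H^6$ are $\mathbb Z,\,0,\,\mathbb Z,\,0,\,\mathbb Z,\,0,\,\mathbb Z/r\mathbb Z$. ∎

Theorems 1–3, Lemma 4 and the dimension count in 2.2 prove the Main Theorem.
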